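\documentclass[11pt]{amsart}
\usepackage{amssymb, mathtools}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\ured}{uRed}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Reddening Sequences on Five Vertices]{The Existence of a Reddening Sequence Is \textup{co}NP-Hard on Five Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    By a theorem of Ervin, the unrestricted red size of a connected quiver on $n$ vertices is $n$ if the quiver has a reddening sequence and $n-1$ if it does not.
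    On three vertices, an inequality in the arrow multiplicities tells the two cases apart.
    We prove that telling them apart is coNP-hard for every fixed $n \geq 5$, with multiplicities written in binary.
    The proof rests on an exact criterion for a family of five-vertex quivers: a reddening sequence exists if and only if a thin region between two hyperbolas contains no lattice point.
    The criterion also produces quivers $Q_K$, with multiplicities polynomial in an odd integer $K$, that have a reddening sequence exactly when $K$ is prime.
    Finally, we show that the existence of a nondegenerate potential with a finite-dimensional Jacobian algebra is also coNP-hard to decide on five vertices.
\end{abstract}

\maketitle

\section{Introduction} \label{sec-introduction}

Reddening sequences grew out of the work of B. Keller on quantum dilogarithm identities \cite{Kel}.
When a quiver has one, its Donaldson--Thomas transformation is a composition of mutations, and its cluster algebra gains much additional structure \cite{DK, GHKK}.
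Their existence depends only on the mutation class \cite{Mul}.
To measure how close a quiver comes to having one, Bucher and Machacek introduced the unrestricted red size $\ured(Q)$, the largest number of vertices that can be red at the same time \cite{BM}.
They found its value for mutation-finite quivers, and Ervin used forks to find it for all others.

\begin{Thm}[{\cite[Corollary 1.3]{Erv}}] \label{thm-ervin}
    Let $Q$ be a connected quiver on $n$ vertices.
    Then $\ured(Q) = n$ if $Q$ has a reddening sequence, and $\ured(Q) = n-1$ otherwise.
\end{Thm}

The whole invariant thus depends on one question: which quivers have reddening sequences?
The answer is known for mutation-finite quivers \cite{Mills}, and it is positive for large recursively defined classes such as Banff quivers \cite{BMP}.
On three vertices there is a closed formula.
The only quivers without a reddening sequence are the oriented triangles whose multiplicities satisfy $x,y,z \geq 2$ and $x^2+y^2+z^2-xyz \leq 4$; see \cite{BBH} and \cite[Lemma 5.8]{Erv}.
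One may hope for a usable criterion in every fixed rank.
Our main result rules this out from five vertices on, unless $\mathrm{P} = \mathrm{NP}$.
Throughout, a quiver is given by its exchange matrix, with entries written in binary.

\begin{Thm} \label{thm-intro-hard}
    For every fixed $n \geq 5$, deciding whether a connected quiver on $n$ vertices has a reddening sequence is coNP-hard.
    Equivalently, it is coNP-hard to decide whether its unrestricted red size is $n$ rather than $n-1$.
\end{Thm}

This says more than that reddening sequences can be long or difficult to find.
Unless $\mathrm{NP} = \mathrm{coNP}$, their existence has no certificates of any kind that are of polynomial size and can be checked in polynomial time.

We obtain Theorem \ref{thm-intro-hard} by solving the existence problem completely for a family of five-vertex quivers $Q(p,q,r,d,s)$, given in Definition \ref{def-family}.
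The answer is arithmetic.

\begin{Thm} \label{thm-intro-criterion}
    The quiver $Q(p,q,r,d,s)$ has a reddening sequence if and only if there are no positive integers $i$ and $j$ with
    $$pi+qj+rij < d < pi+qj+(r+s)ij.$$
\end{Thm}

One specialization gives an obstacle to simple criteria that does not depend on any conjecture in complexity theory.

\begin{Cor} \label{cor-intro-primes}
    There are five-vertex quivers $Q_K$, indexed by the odd integers $K \geq 3$, whose multiplicities are polynomials in $K$ and such that $Q_K$ has a reddening sequence if and only if $K$ is prime.
    In particular, no finite Boolean combination of polynomial inequalities and congruences in the multiplicities characterizes the five-vertex quivers with reddening sequences.
\end{Cor}

To our knowledge, no hardness result for the existence of reddening sequences was known, even with the number of vertices allowed to grow.
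The closest work concerns other properties of mutation classes.
Soukup proved NP-hardness for problems about the multiplicities that occur in the mutation class of an ice quiver, using quivers with unboundedly many vertices \cite{Sou}.
Armstrong-Williams, Hirst, Jackson, and Lee recently showed that mutation-acyclicity on four vertices is decidable but has no semialgebraic description \cite{AHJL}.
The last sentence of Corollary \ref{cor-intro-primes} is modeled on their result.

Each quiver in our family consists of two double arrows and one further vertex.
Alternating mutations at the ends of a double arrow behave like the ticks of a clock, and the arrows between our two clocks tie their readings to a hyperbola.
The fifth vertex bends this hyperbola slightly for a limited time.
If the two curves enclose a lattice point, the clocks jam and a mutation-cyclic triangle appears.
Otherwise they run through a half-turn and every vertex ends red.
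We order the ticks by rotating a central charge, as is customary for green sequences and BPS quivers \cite{Kel, ACCERV}.
A half-turn contains infinitely many ticks, however, and we must get past the times at which they accumulate.
Lemma \ref{lem-jump} does so by running a clock backwards through red mutations.
The final arithmetic step adapts an encoding of Manders and Adleman \cite{MA}.

Section \ref{sec-prelim} collects the background.
Section \ref{sec-double} proves three lemmas on mutations near a double arrow, which Section \ref{sec-family} combines into a proof of Theorem \ref{thm-intro-criterion}.
Theorem \ref{thm-intro-hard} and Corollary \ref{cor-intro-primes} are proven in Section \ref{sec-arithmetic}.
Section \ref{sec-jacobian} carries the hardness result over to Jacobian algebras and states what remains open.

\section{Preliminaries} \label{sec-prelim}

\subsection{Quivers \& Reddening Sequences}

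Quivers are finite and have no loops or 2-cycles.
We write $b_{ij} = -b_{ji}$ for the signed number of arrows from $i$ to $j$, and we set $[x]_+ = \max(x,0)$.
Mutation at $k$ reverses the arrows at $k$ and, for $i,j \neq k$, replaces $b_{ij}$ by
\begin{equation} \label{eq-mutation}
    b_{ij} + [b_{ik}]_+[b_{kj}]_+ - [-b_{ik}]_+[-b_{kj}]_+.
\end{equation}

\begin{Def} \label{def-framed}
    The \textit{framed quiver} $\widehat{Q}$ of a quiver $Q$ on $n$ vertices has an additional frozen vertex and an arrow pointing to it for each vertex of $Q$.
    In a quiver obtained from $\widehat{Q}$ by mutations at non-frozen vertices, the \textit{$c$-vector} of a mutable vertex is the element of $\ZZ^n$ listing its signed numbers of arrows to the frozen vertices.
    The vertex is \textit{green} if its $c$-vector is nonnegative and \textit{red} if its $c$-vector is nonpositive.
    A \textit{reddening sequence} is a mutation sequence of $\widehat{Q}$ after which every mutable vertex is red.
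\end{Def}

By sign-coherence, every mutable vertex has exactly one of the two colors \cite{DWZ2}.
We use two published results about reddening sequences.

\begin{Thm} \label{thm-hereditary}
    Suppose that $Q$ has a reddening sequence.
    \begin{enumerate}
        \item Every quiver mutation-equivalent to $Q$ has one, and so does every full subquiver of $Q$ \textup{\cite{Mul}}.
        \item Every quiver obtained from $Q$ by adding a source has one \textup{\cite{CL, BMP}}.
    \end{enumerate}
\end{Thm}

\begin{Thm} \label{thm-triangle}
    An oriented triangle whose positive multiplicities satisfy $x^2+y^2+z^2 \leq xyz$ has no reddening sequence.
\end{Thm}

Indeed, the inequality forces $x,y,z > 2$.
The triangle is then mutation-cyclic by \cite[Theorem 1.2]{BBH}, and \cite[Lemma 5.8]{Erv} applies.

\subsection{Configurations}

Fix a quiver $Q$ and identify its vertices with the standard basis of $\ZZ^n$.
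Let $\pair{\cdot}{\cdot}$ be the skew-symmetric bilinear form with $\pair{i}{j} = b_{ij}$ on this basis.

\begin{Def} \label{def-configuration}
    A \textit{configuration} is the set of $c$-vectors of a quiver obtained from $\widehat{Q}$ by mutations.
    We refer to the mutable vertices of that quiver by their $c$-vectors.
\end{Def}

Thus $Q$ has a reddening sequence exactly when some configuration consists of nonpositive vectors.
The next lemma is standard \cite{NZ}.
It also shows that every configuration is a basis of $\ZZ^n$, so that our naming of vertices is unambiguous.

\begin{Lem} \label{lem-rule}
    In any configuration, the signed number of arrows from $y$ to $z$ is $\pair{y}{z}$.
    Mutation at $x$ replaces $x$ by $-x$ and replaces every other $z$ by
    $$z + [\pair{z}{x}]_+\, x \quad \text{if $x$ is green}, \qquad z + [\pair{x}{z}]_+\, x \quad \text{if $x$ is red}.$$
\end{Lem}

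\begin{proof}
    The first claim holds for $\widehat{Q}$.
    If it holds for a configuration, then the second claim is \eqref{eq-mutation} with $j$ frozen.
    Put $g = \pair{y}{x}$ and $h = \pair{x}{z}$.
    The two replacement rules increase $\pair{y}{z}$ by $[g]_+h + g[-h]_+$ and by $[-g]_+h + g[h]_+$, respectively.
    Both equal $[g]_+[h]_+ - [-g]_+[-h]_+$.
    The pairings with $x$ change sign, so the first claim still holds after the mutation.
\end{proof}

\section{Double Arrows} \label{sec-double}

We say that two vectors $x,x'$ of a configuration form a \textit{Kronecker pair} $(x,x')$ if $\pair{x'}{x} = 2$.
We call $x$ the \textit{head} and $x'$ the \textit{tail}.
Our first move is immediate from Lemma \ref{lem-rule}.

\begin{Lem} \label{lem-tick}
    Let $(x,x')$ be a Kronecker pair with green head, and suppose that $\pair{x}{z} \geq 0$ for all other $z$ in the configuration.
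    Then mutation at $x$ replaces $(x,x')$ by the Kronecker pair $(2x+x',-x)$ and changes no other vector.
\end{Lem}

Repeating this move produces the heads $x + n\delta$, where $\delta = x + x'$.
Their directions approach that of $\delta$ from one side.
We want to continue on the other side, with the heads $m\delta - x$.
To do so, we first describe what alternating mutations do to the remaining vertices.
The recurrence in the proof is familiar from rank two (see, for example, \cite{GN}).
What we need in addition is that all changes to the arrows among the remaining vertices cancel.

\begin{Lem} \label{lem-rows}
    Let $P$ be a quiver with exactly two arrows $k' \to k$.
    For every other vertex $z$, put $\ell_z(n) = b_{kz} + n(b_{kz} + b_{k'z})$.
    Suppose that each $\ell_z$ either vanishes identically or has positive slope and $\ell_z(0) \geq 0$.
    Then, for all large $m$, some sequence of mutations at $k$ and $k'$ produces a quiver in which
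    \begin{itemize}
        \item the vertices $k$ and $k'$ are joined by a double arrow;
        \item the signed numbers of arrows to $z$ from the head and from the tail of this double arrow are $-\ell_z(-m)$ and $\ell_z(-m-1)$, respectively;
        \item the arrows among the other vertices are the same as in $P$.
    \end{itemize}
\end{Lem}

\begin{proof}
    Define quivers $P_n$ for $n \in \ZZ$ by letting $P_0 = P$ and letting $P_{n+1}$ be the mutation of $P_n$ at the head of the double arrow.
    Equivalently, $P_{n}$ is the mutation of $P_{n+1}$ at the tail.
    Let $p_z(n)$ be the signed number of arrows from the head to $z$ in $P_n$.
    The number from the tail to $z$ is then $-p_z(n-1)$, and \eqref{eq-mutation} gives
    $$p_z(n+1) + p_z(n-1) = 2[p_z(n)]_+.$$
    We also have $p_z(n) = \ell_z(n)$ for $n = -1, 0$.

    If $\ell_z$ vanishes, then so does $p_z$, and no arrow at $z$ ever changes.
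    Otherwise we may write $\ell_z(n) = \sigma_z(n - \zeta_z - 1)$ with $\sigma_z > 0$ and a real number $\zeta_z \leq -1$.
    Then
    $$p_z(n) = \sigma_z\big(|n - \zeta_z| - 1\big) \quad \text{for all } n \in \ZZ.$$
    Indeed, the right side has the correct values at $n = -1,0$, and it satisfies the recurrence because $|t+1| + |t-1| = 2\max(|t|,1)$.
    In particular, $p_z(n) = -\ell_z(n+2)$ for $n \leq \zeta_z$.
    Hence $P_{-m-2}$ has the first two properties when $m$ is large.

    Now take two vertices $y,z$ with $\ell_y$ and $\ell_z$ nonzero.
    In passing from $P_n$ to $P_{n+1}$, the number $b_{yz}$ increases by
    \begin{multline*}
        [-p_y(n)]_+[p_z(n)]_+ - [p_y(n)]_+[-p_z(n)]_+ \\
        = [-p_y(n)]_+\, p_z(n) - [-p_z(n)]_+\, p_y(n).
    \end{multline*}
    Let $H(t) = [1-|t|]_+$, so that $[-p_y(n)]_+ = \sigma_y H(n-\zeta_y)$.
    For large $m$, this vanishes outside the range $-m-2 \leq n \leq -1$, and the same holds for $z$.
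    To find the total change from $P_{-m-2}$ to $P_0$, we may therefore sum over all $n \in \ZZ$.
    For an integer $n$, the function $t \mapsto |n-t|$ is affine between consecutive integers, so $|n - \zeta_z| = \sum_{n' \in \ZZ} H(n'-\zeta_z)\,|n-n'|$.
    Since $\sum_n H(n-\zeta_y) = 1$, we obtain
    $$\sum_{n} [-p_y(n)]_+\, p_z(n) = \sigma_y\sigma_z \Big( \sum_{n,n'} H(n-\zeta_y)H(n'-\zeta_z)\,|n-n'| - 1 \Big).$$
    The right side is symmetric in $y$ and $z$.
    The total change in $b_{yz}$ is thus zero.
\end{proof}

\begin{Lem} \label{lem-jump}
    Let $(x,x')$ be a Kronecker pair and let $\delta = x+x'$.
    Suppose that $x$ and $\delta$ are nonnegative, that the support of $x$ is contained in that of $\delta$, and that
    $$\pair{x}{z} \geq 0 \quad \text{and} \quad \pair{\delta}{z} > 0$$
    for all other $z$ in the configuration.
    Then, for all large $m$, some mutation sequence replaces $(x,x')$ by $\big(m\delta - x,\; x - (m+1)\delta\big)$ and changes no other vector.
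\end{Lem}

\begin{proof}
    Apply Lemma \ref{lem-rows} to the current quiver, including its frozen vertices.
    For a mutable vertex $z$ we have $\ell_z(n) = \pair{x+n\delta}{z}$.
    For a frozen vertex $z$, the number $\ell_z(n)$ is the corresponding coordinate of $x + n\delta$.
    The hypothesis of Lemma \ref{lem-rows} holds in both cases.
    The new $c$-vectors of the head and the tail are read off from their arrows to the frozen vertices.
    The arrows from the other mutable vertices to the frozen vertices are unchanged.
\end{proof}

Our last move performs a tick after a neighboring vertex $w$ has already been mutated.
It undoes that mutation, ticks, and then redoes it.

\begin{Lem} \label{lem-detour}
    Let $w$ and $y$ be nonzero nonnegative vectors with $\lambda = \pair{y}{w} \geq 0$.
    Suppose that a configuration contains $-w$, $y + \lambda w$, and a third vector $y'$ with $\pair{y'}{y} = 2$ and $\pair{y'}{w} \leq 0$.
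    Suppose also that
    $$\pair{y}{z} \geq 0 \quad \text{and} \quad \pair{y+\lambda w}{z} \geq 0$$
    for all other $z$ in the configuration, and put $y'' = 2y+y'$.
    Then three mutations replace $y+\lambda w$ by $-y$, replace $y'$ by $y'' + [\pair{y''}{w}]_+\, w$, and change no other vector.
\end{Lem}

\begin{proof}
    We use Lemma \ref{lem-rule} three times.
    Mutation at the red vertex $-w$ turns the three named vectors into $w$, $y$, and $y'$.
    It turns every other $z$ into $\bar z = z - [\pair{z}{w}]_+\, w$.
    Note that
    $$\pair{y}{\bar z} = \pair{y}{z} - \lambda[\pair{z}{w}]_+ = \min\big(\pair{y}{z}, \pair{y+\lambda w}{z}\big) \geq 0.$$
    Mutation at the green vertex $y$ therefore gives $w$, $-y$, and $y''$, and it fixes every $\bar z$.
    Finally, we mutate at the green vertex $w$.
    This gives $-w$, $-y$, and $y'' + [\pair{y''}{w}]_+\, w$.
    It also turns $\bar z$ back into $z$, because $\pair{\bar z}{w} = \pair{z}{w}$.
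\end{proof}

\section{A Family on Five Vertices} \label{sec-family}

\begin{Def} \label{def-family}
    A tuple $(p,q,r,d,s)$ of positive integers is \textit{admissible} if $p,q,r$ are even, $d$ is odd, $d > q$, and $r$ divides neither $p$ nor $q$.
    For such a tuple, put
    $$f(i,j) = d - pi - qj - rij, \qquad J = \lfloor d/q \rfloor, \qquad N = 2sd.$$
    The quiver $Q(p,q,r,d,s)$ has vertices $u,v,u',v',w$ and signed multiplicities
    \begin{align*}
        \pair{v}{u} &= 2, & \pair{v'}{u'} &= 2, \\
        \pair{u}{u'} &= N^2 f(1,J), & \pair{u}{v'} &= -N^2 f(1,J+1), \\
        \pair{v}{u'} &= -N^2 f(0,J), & \pair{v}{v'} &= N^2 f(0,J+1), \\
        \pair{w}{u} &= Ns, & \pair{w}{v} &= 0, \\
        \pair{u'}{w} &= NJ, & \pair{v'}{w} &= -N(J+1).
    \end{align*}
    A \textit{witness} is a pair $(i,j)$ of positive integers with $0 < f(i,j) < sij$.
\end{Def}

The values of $f$ on $\ZZ^2$ are odd and hence nonzero.
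Since also $J \geq 1$, the quiver is connected.
In this section we prove the following form of Theorem \ref{thm-intro-criterion}.

\begin{Thm} \label{thm-criterion}
    Let $(p,q,r,d,s)$ be admissible and let $Q = Q(p,q,r,d,s)$.
    \begin{enumerate}
        \item If there is no witness, then $Q$ has a reddening sequence.
        \item If there is a witness, then for some witness $(i,j)$ the mutation class of $Q$ contains a quiver having an oriented triangle with multiplicities $Nsi$, $Nj$, and $N^2f(i,j)$ as a full subquiver.
        In this case, $Q$ has no reddening sequence.
    \end{enumerate}
\end{Thm}

\subsection{Events \& Phases}

Let $\delta = u+v$ and $\delta' = u'+v'$.
For $i,j \in \ZZ$, put
$$\alpha_i = u + (i-1)\delta, \qquad \beta_j = u' + (J-j)\delta'.$$
Then $\alpha_1 = u$, $\alpha_0 = -v$, $\beta_J = u'$, and $\beta_{J+1} = -v'$.
We have
\begin{equation} \label{eq-pairings}
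    \pair{\alpha_i}{\beta_j} = N^2 f(i,j), \qquad \pair{w}{\alpha_i} = Nsi, \qquad \pair{\beta_j}{w} = Nj.
\end{equation}
Indeed, both sides of each equation are affine in $i$ and in $j$ separately, and they agree for $i \in \{0,1\}$ and $j \in \{J,J+1\}$.

Define a linear map $Z$ from the span of $u,v,u',v'$ to $\RR^2$ by
$$Z(\alpha_i) = \Big(1,\; i + \frac{q}{r}\Big), \qquad Z(\beta_j) = \Big(rj+p,\; d + \frac{pq}{r}\Big).$$
Then $\det(Z(\alpha_i), Z(\beta_j)) = f(i,j)$.
It follows that
\begin{equation} \label{eq-det}
    \pair{x}{y} = N^2 \det(Z(x),Z(y))
\end{equation}
whenever one of $x,y$ lies in the span of $u,v$ and the other lies in the span of $u',v'$.

We call the vectors $\pm\alpha_i$ \textit{events of the first kind} and the vectors $\pm\beta_j$ \textit{events of the second kind}.
The \textit{phase} $\phi(x)$ is the argument of $Z(x)$, normalized as follows.
The phases $\phi(\alpha_i)$ lie in $(-\pi/2,\pi/2)$ and increase with $i$.
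The phases $\phi(\beta_j)$ lie in $(0,\pi)$ and decrease with $j$.
Negating one of these vectors adds $\pi$ to its phase.
Finally, $\phi(\delta) = \pi/2$ and $\phi(\delta') = \pi$.

Within $(0,3\pi/2)$, the phases of the first kind accumulate only at $\pi/2$, and those of the second kind accumulate only at $\pi$.
No event has phase $\pi/2$ or $\pi$, because $r$ divides neither $p$ nor $q$.
No two events have the same phase, because $f$ does not vanish.
For $i \geq 0$, both $\phi(\alpha_i)$ and $\phi(\beta_j)$ lie in $(0,\pi)$, so
\begin{equation} \label{eq-order}
    \phi(\alpha_i) < \phi(\beta_j) \iff f(i,j) > 0.
\end{equation}

By the choice of $J$, we have $f(0,J) > 0 > f(0,J+1) > f(1,J+1)$.
We can therefore choose $t_0 \in (0,\pi/2)$ with
$$\max\big(\phi(\alpha_0), \phi(\beta_{J+1})\big) < t_0 < \min\big(\phi(\alpha_1), \phi(\beta_J)\big).$$
The events with phase in $(t_0,t_0+\pi)$ are
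$$\alpha_i \ (i \geq 1), \qquad -\alpha_i \ (i \leq 0), \qquad \beta_j \ (j \leq J), \qquad -\beta_j \ (j > J).$$
All of them are nonnegative vectors.

Suppose that $t \in [t_0,t_0+\pi]$ is neither $\pi/2$ nor the phase of an event of the first kind.
Let $\cA(t) = (x,-x^-)$, where $x^-$ and $x$ are the events of the first kind just before and just after $t$.
Thus $\cA(t)$ has the form $(\alpha_i,-\alpha_{i-1})$ for $t < \pi/2$ and the form $(-\alpha_i,\alpha_{i-1})$ for $t > \pi/2$.
Define $\cB(t)$ in the same way from the events of the second kind, now excluding $t = \pi$.
It has the form $(\beta_j,-\beta_{j+1})$ for $t < \pi$ and the form $(-\beta_j,\beta_{j+1})$ for $t > \pi$.
Each of these pairs $(x,x')$ satisfies $\pair{x'}{x} = 2$.
When $t$ passes the phase of $x$, the pair changes to $(2x+x',-x)$, exactly as in Lemma \ref{lem-tick}.

\begin{Lem} \label{lem-signs}
    Let $x$ have phase $t \in (t_0,t_0+\pi)$.
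    If $x$ is $\delta$ or an event of the first kind, then $\pair{x}{z} > 0$ for both vectors $z$ in $\cB(t)$.
    If $x$ is $\delta'$ or an event of the second kind, then $\pair{x}{z} > 0$ for both vectors $z$ in $\cA(t)$.
\end{Lem}

\begin{proof}
    The phases of consecutive events of one kind differ by less than $\pi$.
    In either case, $Z(z)$ thus has an argument in $(t,t+\pi)$, and \eqref{eq-det} applies.
\end{proof}

Call $t \in [t_0,t_0+\pi]$ \textit{regular} if both $\cA(t)$ and $\cB(t)$ are defined.
For regular $t$, let $\cC(t)$ consist of $-w$ and the four vectors in $\cA(t)$ and $\cB(t)$, with one modification.
If the head of $\cB(t)$ is $\beta_j$ for some $j \geq 1$, we replace that head by
$$\widetilde\beta_j = \beta_j + Nj\,w.$$
Since $t_0 < \phi(\beta_1) < \pi/2$, we can fix a regular $t_1 \in (\phi(\beta_1),\pi/2)$ such that no event has phase in $(\phi(\beta_1),t_1)$.
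The modification does not occur for $t \geq t_1$.
Our aim is to reach
$$\cC(t_0+\pi) = \{-u,-v,-u',-v',-w\}.$$

\subsection{Between the Hyperbolas}

We first follow the sets $\cC(t)$ from $t_0$ to $t_1$.

\begin{Lem} \label{lem-early}
    If there is no witness, then $\cC(t_1)$ is a configuration.
    If there is a witness, then for some witness $(i,j)$ there is a configuration containing $\alpha_i$, $\widetilde\beta_j$, and $-w$.
\end{Lem}

\begin{proof}
    The only arrows of $Q$ entering $w$ are the $NJ$ arrows from $u' = \beta_J$.
    Mutation at $w$ therefore takes the initial configuration to $\cC(t_0)$.
    Finitely many events have phase in $(t_0,t_1)$, and we try to pass them in order.
    Put $g(i,j) = f(i,j) - sij$.
    For $i \geq 0$ this is a decreasing function of $j$, and \eqref{eq-pairings} gives
    $$\pair{\alpha_i}{\widetilde\beta_j} = N^2 g(i,j).$$

    Suppose that the next event is $\alpha_i$.
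    The current configuration is then
    \begin{equation} \label{eq-state}
        \{\alpha_i,\; -\alpha_{i-1},\; \widetilde\beta_j,\; -\beta_{j+1},\; -w\}
    \end{equation}
    for some $i,j \geq 1$, and $f(i,j) > 0$ by \eqref{eq-order}.
    We have $\pair{\alpha_i}{-w} = Nsi > 0$, and $\pair{\alpha_i}{-\beta_{j+1}} > 0$ by Lemma \ref{lem-signs}.
    If $g(i,j) \geq 0$, then Lemma \ref{lem-tick} takes us past the event.
    If $g(i,j) < 0$, then $(i,j)$ is a witness, and we stop.

    Suppose instead that the next event is $\beta_j$.
    The configuration again has the form \eqref{eq-state} with $i,j \geq 1$.
    We apply Lemma \ref{lem-detour} with $y = \beta_j$, $y' = -\beta_{j+1}$, and $\lambda = Nj$.
    Here $\pair{y'}{y} = 2$ and $\pair{y'}{w} = -N(j+1) < 0$.
    By Lemma \ref{lem-signs}, both $\pair{\beta_j}{\alpha_i}$ and $\pair{\beta_j}{-\alpha_{i-1}}$ are positive.
    Moreover,
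    $$\pair{\widetilde\beta_j}{\alpha_i} = \pair{\beta_j}{\alpha_i} + N^2sij > 0, \qquad \pair{\widetilde\beta_j}{-\alpha_{i-1}} = N^2 g(i-1,j).$$
    If $i = 1$, then $g(0,j) = f(0,j) \geq f(0,J) > 0$.
    If $i > 1$, then we have already passed $\alpha_{i-1}$, at a time when the head of $\cB$ was $\beta_{j'}$ for some $j' \geq j$.
    As we did not stop there, $g(i-1,j) \geq g(i-1,j') \geq 0$.
    Lemma \ref{lem-detour} thus applies.
    It replaces $\widetilde\beta_j$ and $-\beta_{j+1}$ by $-\beta_j$ and $\beta_{j-1} + N(j-1)w$, which takes us past the event.

    We therefore either reach $\cC(t_1)$ or stop at a configuration of the kind described in the lemma.
    It remains to show that we do stop if some witness $(i,j)$ exists.
    By \eqref{eq-order}, we have $t_0 < \phi(\alpha_i) < \phi(\beta_j) < t_1$.
    Unless we have stopped earlier, we meet $\alpha_i$ while the head of $\cB$ is $\beta_{j'}$ for some $j' \geq j$.
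    Then $g(i,j') \leq g(i,j) < 0$, and we stop there.
\end{proof}

\subsection{Completing the Half-Turn}

After time $t_1$, nothing can go wrong.

\begin{Lem} \label{lem-late}
    If $\cC(t_1)$ is a configuration, then so is $\cC(t_0+\pi)$.
\end{Lem}

\begin{proof}
    The events with phase in $(t_1,t_0+\pi)$ are among
    $$\alpha_i \ (i \geq 1), \qquad -\alpha_i \ (i \leq 0), \qquad \beta_j \ (j \leq 0), \qquad -\beta_j \ (j > J).$$
    By \eqref{eq-pairings}, each such event $x$ satisfies $\pair{x}{-w} \geq 0$.
    Lemmas \ref{lem-signs} and \ref{lem-tick} then show that a single mutation takes us past any one of these events.
    Only finitely many of them lie outside any given neighborhoods of $\pi/2$ and $\pi$.
    It thus suffices to get past these two times.

    Choose an open interval around $\pi/2$ on which $\cB(t)$ is constant.
    By passing finitely many events, we reach $\cC(t)$ for some regular $t < \pi/2$ in this interval.
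    Write $\cA(t) = (\alpha_i,-\alpha_{i-1})$.
    The sum of this pair is $\delta$, and $\alpha_i$ is a nonnegative vector supported on $\{u,v\}$.
    The phases of $\alpha_i$ and $\delta$ both lie in our interval.
    By Lemma \ref{lem-signs}, these two vectors pair positively with both vectors of $\cB(t)$.
    We also have $\pair{\alpha_i}{-w} > 0$ and $\pair{\delta}{-w} = Ns > 0$.
    Lemma \ref{lem-jump} now replaces $\cA(t)$ by $(-\alpha_{i-m},\alpha_{i-m-1})$ for any large $m$.
    Since $\phi(-\alpha_{i-m})$ decreases to $\pi/2$ as $m$ grows, we may arrange that the result is $\cC(t')$ for some regular $t' > \pi/2$ in the interval.

    The time $\pi$ is passed in the same way, using an interval on which $\cA(t)$ is constant.
    Here $\pair{\delta'}{-w} = N > 0$, and Lemma \ref{lem-jump} replaces $(\beta_j,-\beta_{j+1})$ by $(-\beta_{j+m},\beta_{j+m+1})$.
\end{proof}

We can now prove the criterion.

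\begin{proof}[Proof of Theorem \ref{thm-criterion}]
    If there is no witness, then Lemmas \ref{lem-early} and \ref{lem-late} show that $\cC(t_0+\pi)$ is a configuration.
    All of its vectors are red, which proves (1).

    Otherwise, take the witness $(i,j)$ and the configuration given by Lemma \ref{lem-early}, and write $f = f(i,j)$.
    By \eqref{eq-pairings}, the corresponding quiver contains the oriented triangle
    $$\alpha_i \xrightarrow{\;Nsi\;} -w \xrightarrow{\;Nj\;} \widetilde\beta_j \xrightarrow{\;N^2(sij-f)\;} \alpha_i.$$
    Mutation at $-w$ turns it into an oriented triangle with multiplicities $x = Nsi$, $y = Nj$, and $z = N^2 f$.
    Both $f$ and $sij - f$ are positive integers, and $f > 0$ implies $i,j < d$.
    Therefore
    $$x^2+y^2+z^2-xyz = N^2(s^2i^2+j^2) - N^4 f\,(sij-f) \leq N^2(2s^2d^2 - N^2) < 0.$$
    By Theorems \ref{thm-triangle} and \ref{thm-hereditary}(1), the quiver $Q$ has no reddening sequence.
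\end{proof}

\section{Primes \& Partitions} \label{sec-arithmetic}

The first application of Theorem \ref{thm-criterion} takes the hyperbola $xy = K$.

\begin{proof}[Proof of Corollary \ref{cor-intro-primes}]
    For odd $K \geq 3$, the tuple $(2K,2K,4K,K^2-K+1,2)$ is admissible.
    Let $Q_K$ be its quiver.
    We have $J = (K-1)/2$, $N = 4(K^2-K+1)$, and
    $$f(i,j) = 1 + K\big(K - (2i+1)(2j+1)\big).$$
    The arrows of $Q_K$ are
    \begin{gather*}
        v \xrightarrow{\;2\;} u, \qquad v' \xrightarrow{\;2\;} u', \qquad u' \xrightarrow{\;N^2\;} v, \qquad v' \xrightarrow{\;N^2(2K-1)\;} v, \\
        u' \xrightarrow{\;N^2(2K^2-1)\;} u, \qquad u \xrightarrow{\;N^2(2K^2+6K-1)\;} v', \\
        w \xrightarrow{\;2N\;} u, \qquad u' \xrightarrow{\;N(K-1)/2\;} w, \qquad w \xrightarrow{\;N(K+1)/2\;} v'.
    \end{gather*}
    Let $i,j \geq 1$.
    If $(2i+1)(2j+1) > K$, then $f(i,j) < 0$.
    If $(2i+1)(2j+1) < K$, then $f(i,j) > K > 2ij$.
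    If $(2i+1)(2j+1) = K$, then $f(i,j) = 1 < 2ij$.
    A witness thus exists if and only if $K$ is composite, and Theorem \ref{thm-criterion} gives the first claim.

    The multiplicities of $Q_K$ are integer polynomials in $K$.
    Along this family, the truth of a polynomial inequality is eventually constant, and the truth of a polynomial congruence with a fixed modulus is periodic.
    The set of primes is not eventually periodic, which gives the second claim.
\end{proof}

For Theorem \ref{thm-intro-hard}, we start from the NP-complete problem \textsc{Partition} \cite{Karp}.
Its input is a list of positive integers $a_1,\dots,a_L$ with sum $2T$, and it asks whether some sublist has sum $T$.
We first express this as a quadratic congruence.
The idea of storing subsets in the roots of a congruence, by means of the Chinese remainder theorem, is due to Manders and Adleman \cite{MA}.
We include a proof of the variant that we need.

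\begin{Lem} \label{lem-congruence}
    From an instance of \textsc{Partition}, one can compute in polynomial time odd integers $m > 1$ and $h \geq 1$, and an integer $\rho$ coprime to $m$, with the following property.
    The instance has a solution if and only if $m$ divides $k(k+\rho)$ for some odd $k$ with $1 \leq k \leq h$.
\end{Lem}

\begin{proof}
    For $1 \leq l \leq L$, let $m_l$ be the least power of the $l$th odd prime that is at least $16LT$.
    Put $m = m_1 \cdots m_L$.
    Of two consecutive even numbers, at least one is coprime to $m_l$.
    We can thus choose an even $s_l$, coprime to $m_l$, with
    $$\frac{a_l m_l}{T} < s_l \leq \frac{a_l m_l}{T} + 4.$$
    For $S \subseteq \{1,\dots,L\}$, put $k_S = \sum_{l \in S} s_l m/m_l$ and $a_S = \sum_{l \in S} a_l$.
    Let $\rho = -k_{\{1,\dots,L\}}$, which is coprime to $m$.
    Let $h$ be any odd integer with $m/(4T) \leq h < m/T$.
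    All of these numbers can be computed in polynomial time.

    Since $m_l$ is a prime power coprime to $\rho$, it divides $k(k+\rho)$ exactly when $k \equiv 0$ or $k \equiv -\rho \pmod{m_l}$.
    The roots of $k(k+\rho)$ modulo $m$ are therefore the classes of the numbers $k_S$.
    The empty set gives no root in the range $1 \leq k \leq h$, because $h < m$.
    For nonempty $S$, we have
    $$\frac{k_S}{m} = \frac{a_S}{T} + \varepsilon_S \quad \text{with} \quad 0 < \varepsilon_S \leq \frac{1}{4T}.$$
    The least positive residue $k$ of $k_S$ is thus at most $h$ if and only if $T$ divides $a_S$.
    In that case $a_S \in \{T,2T\}$ and $k = k_S - (a_S/T)m$.
    As $k_S$ is even and $m$ is odd, the residue $k$ is odd exactly when $a_S = T$.
\end{proof}

We now turn the roots of this congruence into lattice points close to a hyperbola.
The link between them is the identity $(X^2+Xk+k^2)(X-k) = X^3-k^3$.

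\begin{Lem} \label{lem-cubes}
    Given $m,h,\rho$ as in Lemma \ref{lem-congruence}, one can compute in polynomial time an admissible tuple $(p,q,r,d,s)$ that has a witness if and only if $m$ divides $k(k+\rho)$ for some odd $k$ with $1 \leq k \leq h$.
    Moreover, every witness satisfies $4f(i,j) \leq sij$.
\end{Lem}

\begin{proof}
    Let $X$ be the least even integer with $X \equiv \rho \pmod m$ and $X \geq 20h^5$.
    Put
    \begin{gather*}
        p = 4h^2m(X-h-2), \qquad q = 8h^2X^2, \qquad r = 8h^2m, \\
        d = 4h^2X^2(h+2)+1, \qquad s = m.
    \end{gather*}
    Then $r \nmid p$ because $X-h-2$ is odd, and $r \nmid q$ because $X$ is coprime to $m > 1$.
    The remaining conditions for admissibility are clear.
    Writing $k = h+2-2j$, we have
    $$f(i,j) = 1 + 4h^2\big(X^3 - (X^2+mi)(X-k)\big).$$

    Let $i,j \geq 1$, so that $k$ is odd and at most $h$.
    If $k < 0$, then $f(i,j) < 0$.
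    Assume now that $1 \leq k \leq h$, in which case $j \leq h$.
    Define the integer $\zeta$ by $mi = k(k+X) + \zeta$.
    The identity above gives
    $$f(i,j) = 1 + 4h^2\big(k^3 - \zeta(X-k)\big), \qquad \text{where } X - k \geq X/2 > h^3.$$
    There are three cases.
    \begin{itemize}
        \item If $\zeta \geq 1$, then $f(i,j) < 0$.
        \item If $\zeta \leq -1$, then $f(i,j) > 2h^2X \geq h^2(h+X) \geq mij = sij$.
        \item If $\zeta = 0$, then $0 < f(i,j) \leq 5h^5 \leq X/4 \leq mi/4 \leq sij/4$.
    \end{itemize}
    Thus $(i,j)$ is a witness exactly when $1 \leq k \leq h$ and $mi = k(k+X)$.
    Every odd $k$ in this range comes from some $j \geq 1$, and $X \equiv \rho \pmod m$, so the lemma follows.
\end{proof}

Our main theorem is now a matter of composing the reductions.

\begin{proof}[Proof of Theorem \ref{thm-intro-hard}]
    Given an instance of \textsc{Partition}, Lemmas \ref{lem-congruence} and \ref{lem-cubes} produce an admissible tuple, and hence a connected five-vertex quiver $Q$, in polynomial time.
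    By Theorem \ref{thm-criterion}, the quiver $Q$ has a reddening sequence if and only if the instance has no solution.
    This settles $n = 5$.
    For $n > 5$, add $n-5$ sources, each with one arrow to $w$.
    The result is connected, and by Theorem \ref{thm-hereditary} it has a reddening sequence exactly when $Q$ does.
    The statement about $\ured$ follows from Theorem \ref{thm-ervin}.
\end{proof}

\section{Jacobian Algebras} \label{sec-jacobian}

The two outcomes of Theorem \ref{thm-criterion} are far enough apart to give hardness for weaker properties as well.
We show this for the finite-dimensionality of Jacobian algebras, working over $\mathbb{C}$ with the complete Jacobian algebras of \cite{DWZ1}.
We use the following facts.
Every quiver has a nondegenerate potential.
Finite-dimensionality of the Jacobian algebra is preserved by mutation and by restriction to a full subquiver \cite{DWZ1}.
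If a quiver has a reddening sequence, then every nondegenerate potential on it has a finite-dimensional Jacobian algebra \cite{BDP, DK}.

The next lemma is an instance of the Golod--Shafarevich argument.
Chang and Tang have recently used that method to find obstructions to Jacobi-finiteness \cite{CT}.

\begin{Lem} \label{lem-gs}
    Consider an oriented triangle with $x_a \geq 1$ arrows $a \to a+1$ for $a \in \ZZ/3$.
    If $4x_{a+1} \leq x_{a-1}x_a$ for all $a$, then every potential on it has an infinite-dimensional Jacobian algebra.
\end{Lem}

\begin{proof}
    Suppose that the Jacobian algebra is finite-dimensional.
    Let $P_a$ be the projective module spanned by the paths starting at $a$.
    The arrows leaving $a$ and the cyclic derivatives with respect to the arrows entering $a$ give an exact sequence
    $$P_{a-1}^{\,x_{a-1}} \longrightarrow P_{a+1}^{\,x_a} \longrightarrow \rad P_a \longrightarrow 0.$$
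    The first map has its image in the radical, since every cycle has length at least three.
    Put $h_a(n) = \dim P_a/\rad^n P_a$ for $n \geq 1$ and $h_a(n) = 0$ for $n \leq 0$.
    Then
    $$h_a(n) \geq 1 + x_a h_{a+1}(n-1) - x_{a-1}h_{a-1}(n-2) \qquad (n \geq 1).$$
    The sums $H_a = \sum_{n} 2^{-n}h_a(n)$ are finite and positive, and they satisfy $H_a > \frac12 x_aH_{a+1} - \frac14 x_{a-1}H_{a-1}$.
    Multiplying by $x_{a+1}$ and summing over $a$ gives
    $$\sum_a x_{a+1}H_a > \sum_a \Big(\frac12 - \frac14\Big) x_{a-1}x_a H_a \geq \sum_a x_{a+1}H_a,$$
    a contradiction.
\end{proof}

\begin{Cor} \label{cor-jacobian}
    It is coNP-hard to decide whether a five-vertex quiver has a nondegenerate potential with a finite-dimensional Jacobian algebra.
\end{Cor}

\begin{proof}
    Let $Q$ be the five-vertex quiver built from an instance of \textsc{Partition} in the proof of Theorem \ref{thm-intro-hard}.
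    If the instance has no solution, then $Q$ has a reddening sequence, and hence a potential of the required kind.

    Otherwise, Theorem \ref{thm-criterion}(2) gives a quiver in the mutation class of $Q$ that contains an oriented triangle with multiplicities $x = Nsi$, $y = Nj$, and $z = N^2f(i,j)$, where $(i,j)$ is a witness.
    By Lemma \ref{lem-cubes}, we have $4z \leq xy$.
    Since $i,j < d$ and $N = 2sd$, we also have $4x \leq yz$ and $4y \leq xz$.
    A nondegenerate potential on $Q$ can be mutated to this quiver and then restricted to the triangle.
    By Lemma \ref{lem-gs}, its Jacobian algebra is infinite-dimensional.
\end{proof}

\begin{Rmk} \label{rmk-open}
    Our results are lower bounds.
    We do not know whether the existence of a reddening sequence is decidable, even on five vertices.
    Within the family of Definition \ref{def-family} the problem is coNP-complete, since a witness is a short certificate that no such sequence exists.
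    We also do not know the complexity on four vertices, the only rank between the formula for $n = 3$ and Theorem \ref{thm-intro-hard}.
    Finally, our reduction uses multiplicities that are exponentially large in the length of the input.
    It says nothing about quivers with many vertices and bounded multiplicities.
\end{Rmk}

\begin{thebibliography}{99}

\bibitem{ACCERV}
M. Alim, S. Cecotti, C. C\'ordova, S. Espahbodi, A. Rastogi, and C. Vafa.
$\mathcal{N}=2$ quantum field theories and their BPS quivers.
\textit{Adv. Theor. Math. Phys.}, 18, 2014.

\bibitem{AHJL}
K. T. K. Armstrong-Williams, E. Hirst, B. Jackson, and K.-H. Lee.
Mutation-acyclicity in rank four is decidable but not semialgebraic.
arXiv:2610.36179, 2026.

\bibitem{BBH}
A. Beineke, T. Br\"ustle, and L. Hille.
Cluster-cyclic quivers with three vertices and the Markov equation.
\textit{Algebr. Represent. Theory}, 14, 2011.

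\bibitem{BDP}
T. Br\"ustle, G. Dupont, and M. P\'erotin.
On maximal green sequences.
\textit{Int. Math. Res. Not.}, 2014.

\bibitem{BMP}
E. Bucher and J. Machacek.
Reddening sequences for Banff quivers and the class $\mathcal{P}$.
\textit{SIGMA}, 16, 2020.

\bibitem{BM}
E. Bucher and J. Machacek.
Red sizes of quivers.
arXiv:2204.03212.

\bibitem{CL}
P. Cao and F. Li.
Uniform column sign-coherence and the existence of maximal green sequences.
\textit{J. Algebraic Combin.}, 50, 2019.

\bibitem{CT}
W. Chang and Q. Tang.
Obstructions to Jacobi-finiteness of quivers with potentials.
arXiv:2609.11200, 2026.

\bibitem{DK}
L. Demonet and B. Keller.
A survey on maximal green sequences.
In \textit{Representation Theory and Beyond}, Contemp. Math. 758. Amer. Math. Soc., 2020.

\bibitem{DWZ1}
H. Derksen, J. Weyman, and A. Zelevinsky.
Quivers with potentials and their representations I: Mutations.
\textit{Selecta Math.}, 14, 2008.

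\bibitem{DWZ2}
H. Derksen, J. Weyman, and A. Zelevinsky.
Quivers with potentials and their representations II: Applications to cluster algebras.
\textit{J. Amer. Math. Soc.}, 23, 2010.

\bibitem{Erv}
T. J. Ervin.
Unrestricted red size and sign-coherence.
arXiv:2401.14958, 2024.

\bibitem{GN}
M. Gekhtman and T. Nakanishi.
Asymptotic sign coherence conjecture.
arXiv:1904.00971, 2019.

\bibitem{GHKK}
M. Gross, P. Hacking, S. Keel, and M. Kontsevich.
Canonical bases for cluster algebras.
\textit{J. Amer. Math. Soc.}, 31, 2018.

\bibitem{Karp}
R. M. Karp.
Reducibility among combinatorial problems.
In \textit{Complexity of Computer Computations}. Plenum, 1972.

\bibitem{Kel}
B. Keller.
On cluster theory and quantum dilogarithm identities.
In \textit{Representations of Algebras and Related Topics}. Eur. Math. Soc., 2011.

\bibitem{MA}
K. L. Manders and L. Adleman.
NP-complete decision problems for binary quadratics.
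\textit{J. Comput. System Sci.}, 16, 1978.

\bibitem{Mills}
M. R. Mills.
Maximal green sequences for quivers of finite mutation type.
\textit{Adv. Math.}, 319, 2017.

\bibitem{Mul}
G. Muller.
The existence of a maximal green sequence is not invariant under quiver mutation.
\textit{Electron. J. Combin.}, 23(2), 2016.

\bibitem{NZ}
T. Nakanishi and A. Zelevinsky.
On tropical dualities in cluster algebras.
In \textit{Algebraic Groups and Quantum Groups}, Contemp. Math. 565. Amer. Math. Soc., 2012.

\bibitem{Sou}
D. Soukup.
Complexity of ice quiver mutation equivalence.
\textit{Ann. Comb.}, 2025. arXiv:2306.03232.

\end{thebibliography}

\end{document}
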